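\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title[Higher order nonlinear Schr\"odinger equation]{Global well-posedness of the higher order nonlinear Schr\"odinger equation without conservation of energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The initial value problem on the real axis is studied for the higher order nonlinear Schr\"odinger equation with the nonlinear terms $|u|^pu$, $(|u|^pu)_x$ and $(|u|^p)_xu$. In general this equation has no known conserved energy and its nonlinearity is not smooth. Global well-posedness in $H^s$, $1/p-1/4<s\le 1$, is proved for all $1\le p<4$, with no smallness assumptions, weights or relations between the coefficients. The only structure used is the local conservation of mass, so the result extends to mass-conserving systems of KdV type. The bound $p<4$ is sharp.
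\end{abstract}

\maketitle

\section{Introduction. Notation. Statement of main results}\label{S1}

The nonlinear Schr\"odinger equation and the generalized Korteweg--de~Vries equation (gKdV)
$$
iu_t+au_{xx}+\lambda|u|^pu=0,\qquad u_t+u_{xxx}+\beta(|u|^pu)_x=0
$$
conserve the mass $\int|u|^2\,dx$ and an energy (integrals without limits are taken over $\mathbb R$). For $p<4$ these two quantities bound the $H^1$ norm, and this is the classical way to continue solutions for all time.

Both equations are contained in the higher order nonlinear Schr\"odinger equation (HNLS)
\begin{equation}\label{1.1}
iu_t+au_{xx}+ibu_x+iu_{xxx}+\lambda|u|^pu+i\beta(|u|^pu)_x+i\gamma(|u|^p)_xu=0
\end{equation}
as parts of its left-hand side. Here $u$ is complex-valued, $a,b,\lambda,\beta\in\mathbb R$ and $\gamma\in\mathbb C$. For $p=2$ this is the model of Kodama and Hasegawa \cite{KH} for short pulses in optical fibers, in which $\Im\gamma$ accounts for Raman scattering. We impose the initial condition
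\begin{equation}\label{1.2}
u(0,x)=u_0(x),\quad x\in\mathbb R.
\end{equation}

Equation \eqref{1.1} conserves the mass. Faminskii \cite{F1} singled out two obstacles to its further study. First, even for real $\gamma$ the energy identity contains the term $\gamma\int(|u|^p)_x(|u|^2)_{xx}\,dx$, which carries three derivatives and disappears only when $\gamma=0$ or $p=2$. Second, $|u|^p$ is not a polynomial in $u,\bar u$ unless $p$ is even, so multilinear Fourier analysis is not available.

For these reasons most of the known results concern $p=2$ and real $\gamma$. Laurey \cite{Lau} obtained local well-posedness in $H^s$ for $s>3/4$ and, from the energy, global well-posedness for $s\ge1$ if $\beta+\gamma\ne0$. Staffilani \cite{St} lowered the local exponent to $1/4$, and Carvajal \cite{Car} proved a global result for $s>1/4$ under a relation between the coefficients. The integrable case was treated in modulation spaces in \cite{CGS}. On the circle the global result of \cite{BG} again rests on the energy, while the Raman term causes ill-posedness \cite{KT}.

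For $p=1$, $\gamma=0$, existence and uniqueness of global weak solutions were proved in \cite{F1} under the assumption $(1+x_+)^{3/4}u_0\in L_2$. It was asked there whether the methods that dispense with the weight for KdV apply to the nonlinearity $(|u|u)_x$. Boundary value problems with more general $p$ were considered in \cite{CCFSV,F2}. For gKdV with non-integer powers, well-posedness in weighted spaces was studied in \cite{GTV,LMP,FR}.

In this paper both obstacles are removed for $1\le p<4$. The substitution
\begin{equation}\label{1.3}
u(t,x)=e^{i(ax/3-(2a^3/27+ab/3)t)}\,\widetilde u\bigl(t,x-(b+a^2/3)t\bigr)
\end{equation}
reduces \eqref{1.1} to the case $a=b=0$, with $\lambda-a\beta/3$ in place of $\lambda$, and preserves the $H^s$ norms up to constants. After identifying $\mathbb C$ with $\mathbb R^2$ we arrive at a system of the form
\begin{equation}\label{1.4}
u_t+u_{xxx}=F(u)\equiv A(u)u_x+B(u),\qquad u(t,x)\in\mathbb R^n.
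\end{equation}

\begin{definition}\label{D1.1}
The nonlinearity $F$ satisfies Condition~M with exponent $p\ge1$ if the matrix function $A$ and the vector function $B$ belong to $C^1(\mathbb R^n\setminus\{0\})$, are positively homogeneous of degrees $p$ and $p+1$, and
$$
A(u)^Tu=\nabla G(u),\qquad u\cdot B(u)=0
$$
for some $G\in C^1(\mathbb R^n)$ with $G(0)=0$.
\end{definition}

Write $[u]=|u|+|u_x|$. Condition~M implies that
\begin{gather}
u\cdot F(u)=G(u)_x,\qquad |G(u)|\le c|u|^{p+2},\label{1.5}\\
|F(u)-F(v)|\le c|u|^p[u-v]+c(|u|+|v|)^{p-1}|u-v|\,[v].\label{1.6}
\end{gather}
The reduced HNLS equation satisfies this condition with
\begin{gather*}
A(u)h=-\beta|u|^ph-p(\beta+\gamma)|u|^{p-2}(u\cdot h)u,\qquad B(u)=i\lambda|u|^pu,\\
G(u)=-\frac{(p+1)\beta+p\Re\gamma}{p+2}\,|u|^{p+2}.
\end{gather*}

Put $\Pi_T=(0,T)\times\mathbb R$, $L_q=L_q(\mathbb R)$, $H^s=H^s(\mathbb R)$, $L_{q,r}=L_q(\mathbb R;L_r(0,T))$ and $\Delta_hu=u(\cdot,\cdot+h)-u$. For $1\le p<4$ let
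$$
s_p=\frac1p-\frac14,\qquad \theta=\frac{4-p}6,\qquad Y=L_{q,r}\quad\text{with}\quad q=\frac{10}{p+4},\ \ r=\frac{30}{4p+11}.
$$
For $p=1$ the space $Y$ is simply $L_2(\Pi_T)$.

\begin{definition}\label{D1.2}
The space $X=X(\Pi_T)$ consists of the functions $u\in C([0,T];L_2)$ such that $u_t+u_{xxx}\in Y$. For $0<s\le1$ set
$$
\|u\|_X=\|u(0)\|_{L_2}+T^\theta\|u_t+u_{xxx}\|_Y,\qquad
\|u\|_{X^s}=\|u\|_X+\sup_{h\ne0}\frac{\|\Delta_hu\|_X}{|h|^s},
$$
and let $X^s=X^s(\Pi_T)$ be the subspace on which the second norm is finite.
\end{definition}

Our principal result reads as follows.

\begin{theorem}\label{T1.1}
Let $F$ satisfy Condition~M with $1\le p<4$, and let $u_0\in H^s$, $s_p<s\le1$. Then for every $T>0$ problem \eqref{1.4}, \eqref{1.2} has a unique solution $u\in C([0,T];H^s)\cap X^s(\Pi_T)$. Its mass is conserved, and the map $u_0\mapsto u$ is continuous from $H^s$ to $C([0,T];H^s)$. If $s<1$, then
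\begin{equation}\label{1.7}
\|u(t)\|_{H^s}\le ce^{ct}\|u_0\|_{H^s}\qquad\forall t\ge0,
\end{equation}
where $c$ depends only on $F$, $s$ and an upper bound for $\|u_0\|_{L_2}$.

In particular, for such $p$ and $s$ problem \eqref{1.1}, \eqref{1.2} is globally well-posed in $H^s$ for all $a,b,\lambda,\beta\in\mathbb R$ and $\gamma\in\mathbb C$, the class of uniqueness being transferred by \eqref{1.3}.
\end{theorem}

Negative times are covered by the reflection $(t,x)\mapsto(-t,-x)$, which preserves Condition~M. The a priori bound \eqref{1.7} is in fact valid for all $0<s<1$, and it gives global weak solutions for $0<s\le s_p$ (Theorem~\ref{T5.1}). The proof also applies to the one-dimensional Dysthe equation for water waves (Theorem~\ref{T6.1}).

\begin{remark}\label{R1.1}
The theorem fails for $p=4$, since the equation $u_t+u_{xxx}+(u^5)_x=0$ has $H^1$ solutions that blow up in finite time \cite{MM}. For $p=2$ the exponent $s_2=1/4$ is the known limit of the contraction method \cite{KPV3}. For particular polynomial Hamiltonian equations lower exponents are admissible, see for instance \cite{CKSTT1,Gr}. We make no claim about uniqueness for $s\le s_p$, in particular in $L_2$ without weights, or about optimality of the growth rate in \eqref{1.7}.
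\end{remark}

In place of the energy we use the square of the $H^s$ norm plus a quartic interaction potential. The decrease of the potential pays for the growth of the norm, as in Glimm's argument for conservation laws \cite{Gl}. Interaction functionals for dispersive equations go back to \cite{CKSTT2}. Their link with bilinear estimates is due to \cite{PV}, versions for defocusing gKdV appear in \cite{Tao,Do}, and frequency localized versions were used by Ifrim and Tataru \cite{IT} for small solutions of cubic equations.

The new point is the treatment of a large non-smooth nonlinearity. The potential controls a local Gram determinant of $v$ and $v_{xx}$, where $v$ is a dyadic piece of the solution. Where this determinant is small, $v$ nearly solves $v_{xx}=-\omega v$ with a constant $\omega$, so that every even Fourier multiplier acts on $v$ nearly as a scalar. Then \eqref{1.5} cancels the main nonlinear term, and no expansion of $F$ is needed.

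Some further notation is required. We write $f\lesssim g$ for $f\le cg$, and $f\sim g$ if also $g\lesssim f$. The spectrum of a function is the support of its Fourier transform in $x$, and $D=-i\partial_x$. The letters $K,L,N$ denote dyadic numbers $1,2,4,\dots$. Fix an even $\chi\in C_0^\infty(\mathbb R)$ with $0\le\chi\le1$, $\chi=1$ on $[-1,1]$ and $\supp\chi\subset[-2,2]$. Put $P_{\le\Lambda}=\chi(D/\Lambda)$ for $\Lambda>0$, $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$, and $u_N=P_Nu$.

For $\delta\in(0,1)$ let $k$ be an even function such that
\begin{equation}\label{1.8}
k\sim(1+|x|)^{-1-\delta},\quad |k'|+|k''|\le C_0k,\quad \supp\widehat k\subset[-1,1],\quad \int k\,dx=1.
\end{equation}
One can take the convolution of $(1+|x|)^{-1-\delta}$ with a suitably normalized even non-negative Schwartz function with spectrum in $[-1,1]$. For $\epsilon\in(0,1]$ let $k_N(x)=\epsilon Nk(\epsilon Nx)$ and define the following functions of $x$:
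$$
(f,g)_N=k_N*(f\cdot g),\quad \langle f\rangle_N=(f,f)_N^{1/2},\quad
\Gamma_N(f,g)=\langle f\rangle_N^2\langle g\rangle_N^2-(f,g)_N^2.
$$
Note that $\|\langle f\rangle_N\|_{L_2}=\|f\|_{L_2}$ and $\langle f\rangle_N\lesssim N^{1/2}\|f\|_{L_2}$.

Section~\ref{S2} deals with the linear equation and introduces the interaction potential. The local theory occupies Section~\ref{S3}. The a priori estimate is derived in Section~\ref{S4} and applied in Section~\ref{S5}, and Section~\ref{S6} concerns the Dysthe equation. Elementary properties of the averages $\langle\cdot\rangle_N$ are collected in Appendix~\ref{A}.

\section{Auxiliary linear problem}\label{S2}

Let $S(t)=e^{-t\partial_x^3}$ be the group associated with the problem
\begin{equation}\label{2.1}
u_t+u_{xxx}=f,\qquad u(0)=u_0.
\end{equation}
We use three estimates of Kenig, Ponce and Vega \cite{KPV1,KPV2}: for $T\le1$ and $\sigma>3/4$
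\begin{equation}\label{2.2}
\|\partial_xS(t)\varphi\|_{L_{\infty,2}}+\|S(t)\varphi\|_{L_{5,10}}\le c\|\varphi\|_{L_2},\qquad
\|S(t)\varphi\|_{L_{2,\infty}}\le c(\sigma)\|\varphi\|_{H^\sigma}.
\end{equation}
Applying Bernstein's inequality to the low frequencies, we also get $\|S(t)\varphi\|_{L_{\infty,2}}\lesssim\|\varphi\|_{L_2}$.

\begin{lemma}\label{L2.1}
Let $T\le1$, $u_0\in L_2$, $f\in Y$. Then problem \eqref{2.1} has a unique solution $u\in X$, and
\begin{equation}\label{2.3}
\|u\|_{C([0,T];L_2)}+\|[u]\|_{L_{\infty,2}}+\|u\|_{L_{5,10}}\lesssim\|u\|_X,\qquad
\|u_N\|_{L_{2,\infty}}\lesssim N^\sigma\|u_N\|_X
\end{equation}
for any $\sigma>3/4$, with constants independent of $T$.
\end{lemma}

\begin{proof}
Uniqueness follows by the Fourier transform. Since $\|S(t)\varphi\|_{L_{2,2}}=T^{1/2}\|\varphi\|_{L_2}$, H\"older's inequality between $L_{2,2}$ and $L_{5,10}$ with the weights $(4-p)/3$ and $(p-1)/3$ gives $\|S(t)\varphi\|_{L_{q',r'}}\lesssim T^\theta\|\varphi\|_{L_2}$. By duality the function $V(t)=\int_0^tS(-t')f(t')\,dt'$ satisfies
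$$
\|V(t_2)-V(t_1)\|_{L_2}\lesssim T^\theta\|f1_{(t_1,t_2)}\|_Y.
$$
Hence $u=S(t)(u_0+V(t))$ is a solution in $C([0,T];L_2)$ obeying the required bound in this space. For $p=1$ we have $\|f\|_{L_1(0,T;L_2)}\le T^\theta\|f\|_Y$, and the other bounds follow from \eqref{2.2} and Minkowski's inequality.

For $p>1$ we have $r\le q<2$ and use the dyadic argument of \cite{CK}, in the form familiar from \cite{HHK}. Let $\|f\|_Y=1$. The function $\zeta(t)=\|f1_{(0,t)}\|_Y^q$ is continuous, and $\|f1_{(t_1,t_2)}\|_Y^q\le\zeta(t_2)-\zeta(t_1)$ because $r\le q$. Take nested partitions of $[0,T]$ into $2^j$ intervals, on each of which $\zeta$ increases by $2^{-j}$. Let $V_j$ be equal on each interval to the value of $V$ at its left end. Then $V=\sum_{j\ge1}(V_j-V_{j-1})$, and $V_j-V_{j-1}$ is a step function with $2^j$ values of norm $\lesssim T^\theta2^{-j/q}$.

In a mixed norm with both exponents at least $2$, functions $g_l$ with disjoint time supports satisfy $\|\sum g_l\|^2\le\sum\|g_l\|^2$. Thus each estimate for $S(t)\varphi$ passes to $S(t)V(t)$ with the factor $T^\theta\sum_j2^{j/2-j/q}\lesssim T^\theta$. For the last bound in \eqref{2.3} apply this to $P_Nf$.
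\end{proof}

Let $\Phi_N(x)=\int_{-\infty}^xk_N*k_N\,dy$, so that $0\le\Phi_N\le1$. Define
\begin{gather*}
I_N(f,g)=\iint\Phi_N(x-y)|f(x)|^2|g(y)|^2\,dxdy,\\
Q_N(f,g)=\int\bigl(\langle f_x\rangle_N^2\langle g\rangle_N^2-\langle f\rangle_N^2\langle g_x\rangle_N^2\bigr)\,dx.
\end{gather*}

\begin{lemma}\label{L2.2}
Let $f,g\in C([0,T];H^1)$, and let $\widetilde f=f_t+f_{xxx}$, $\widetilde g=g_t+g_{xxx}$ belong to $L_\infty(0,T;L_2)$. Then for any $\psi(x)$ bounded together with three derivatives
\begin{equation}\label{2.4}
\frac d{dt}\int|f|^2\psi\,dx+3\int|f_x|^2\psi'\,dx=\int|f|^2\psi'''\,dx+2\int\psi f\cdot\widetilde f\,dx.
\end{equation}
Moreover,
\begin{equation}\label{2.5}
\frac d{dt}I_N(f,g)+3Q_N(f,g)=2\int\psi_1f\cdot\widetilde f\,dx+2\int\psi_2\,g\cdot\widetilde g\,dx,
\end{equation}
where $\psi_1=\Phi_N*|g|^2$, $\psi_2=(1-\Phi_N)*|f|^2$. The differentiated quantities are absolutely continuous in $t$.
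\end{lemma}

\begin{proof}
After mollification in $x$ we may use the identity
$$
\partial_t|f|^2=-\partial_x^3|f|^2+3\partial_x|f_x|^2+2f\cdot\widetilde f.
$$
It gives \eqref{2.4}, which is Kato's identity \cite{Ka}. When it is applied to both factors in $I_N$, the two terms with $\Phi_N'''$ cancel. The terms with $\Phi_N'=k_N*k_N$ give $-3Q_N$, since $k_N$ is even.
\end{proof}

For a dyadic number $R$ and $N\ge2$ put
$$
w_N=P_{\le N/R}u,\qquad v_N=(P_{\le2N}-P_{\le N/(4R)})u.
$$
The spectrum of $v_N$ lies in $N/(4R)\le|\xi|\le4N$, and $\widehat v_N=\widehat u$ for $N/(2R)\le|\xi|\le2N$. With primes denoting derivatives in $x$, define
\begin{equation}\label{2.6}
d_N=\int\Bigl(N^2\langle u_N\rangle_N^2\langle w_N\rangle_N^2+N^{-2}\Gamma_N(v_N,v_N'')+\bigl|(\langle v_N\rangle_N^2)'\bigr|^2\Bigr)\,dx.
\end{equation}

\begin{lemma}\label{L2.3}
There exist $R$, $\epsilon$ and $c_0>0$, depending only on $k$, such that for all $u\in L_2$ and $N\ge2$
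$$
Q_N(u_N,w_N)+Q_N(N^{-1}v_N',v_N)\ge c_0d_N.
$$
\end{lemma}

\begin{proof}
Let $C_0\ge1$ serve both in \eqref{1.8} and in Lemma~\ref{LA.1}(i). Take $R\ge8C_0^2$ and $\epsilon\le1/(4R)$, and omit the index of the averages. By Lemma~\ref{LA.1}(i)
$$
\langle u_N'\rangle\ge\frac N{2C_0}\langle u_N\rangle,\qquad
\langle w_N'\rangle\le\frac N{4C_0}\langle w_N\rangle,\qquad
\langle v_N'\rangle\ge\frac N{4RC_0}\langle v_N\rangle.
$$
The first two inequalities show that $Q_N(u_N,w_N)$ controls the first term in \eqref{2.6}.

Let $v=v_N\ne0$, $\varrho=\langle v\rangle^2>0$, $\Gamma=\Gamma_N(v,v'')$ and $\omega=-(v,v'')_N/\varrho$. Then $\langle v'\rangle^2=\omega\varrho+\varrho''/2$. Since $|\varrho''|\le C_0\epsilon^2N^2\varrho$, the third inequality gives
$$
\omega\ge N^2\bigl((4RC_0)^{-2}-C_0\epsilon^2\bigr).
$$
Further, $\langle v''\rangle^2\langle v\rangle^2-\langle v'\rangle^4=\Gamma-\omega\varrho\varrho''-(\varrho'')^2/4$, and integration by parts yields
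$$
Q_N(v',v)=\int\Bigl(\Gamma+\omega(\varrho')^2+\omega'\varrho\varrho'-\frac14(\varrho'')^2\Bigr)\,dx.
$$
Here $|\omega'|\varrho\le C_0\epsilon N\Gamma^{1/2}$ by Lemma~\ref{LA.2}, and $\|\varrho''\|_{L_2}\le\epsilon N\|\varrho'\|_{L_2}$ by the condition on $\widehat k$. Therefore
$$
Q_N(v',v)\ge\int\Bigl(\frac12\Gamma+N^2\bigl((4RC_0)^{-2}-2C_0^2\epsilon^2\bigr)(\varrho')^2\Bigr)\,dx,
$$
and it remains to choose $\epsilon$ small.
\end{proof}

\section{Local existence, uniqueness and continuous dependence}\label{S3}

In Sections~\ref{S3}--\ref{S5} the nonlinearity satisfies Condition~M with $1\le p<4$. For $\tau\in[0,1]$ let $Z_\tau=L_{q_\tau,r_\tau}$, where
$$
\frac1{q_\tau}=\frac{1-\tau}{pq},\qquad \frac1{r_\tau}=\frac{1-\tau}p\Bigl(\frac1r-\frac12\Bigr)+\frac\tau2.
$$
Thus $Z_1=L_{\infty,2}$, and by H\"older's inequality
\begin{equation}\label{3.1}
\bigl\||f|^{p-1}gh\bigr\|_Y\le\|f\|_{Z_0}^{p-1}\|g\|_{Z_\tau}\|h\|_{Z_{1-\tau}}.
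\end{equation}

\begin{lemma}\label{L3.1}
Let $T\le1$, $s_p<s\le1$. There exists $\tau\in(0,1)$ such that
\begin{equation}\label{3.2}
\|[u]\|_{Z_1}+\|u\|_{Z_\tau}\lesssim\|u\|_X,\qquad \|u\|_{Z_0}+\|[u]\|_{Z_{1-\tau}}\lesssim\|u\|_{X^s}.
\end{equation}
Consequently, with $c_1$ independent of $T$,
\begin{equation}\label{3.3}
\|F(u)-F(v)\|_Y\le c_1\bigl(\|u\|_{X^s}+\|v\|_{X^s}\bigr)^p\|u-v\|_X.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\sigma\in(s_p,s)$. H\"older's inequality between $L_{2,\infty}$ and $L_{5,10}$ with the weights $(4-p)/(3p)$ and $4(p-1)/(3p)$, together with \eqref{2.3}, gives $\|u_N\|_{Z_0}\lesssim N^\sigma\|u_N\|_X$. Also $\|u_N\|_{Z_1}\lesssim N^{-1}\|u_N\|_X$. Hence for all $\tau\in[0,1]$
$$
\|u_N\|_{Z_\tau}+N^{-1}\|\partial_xu_N\|_{Z_\tau}\lesssim N^{\sigma-\tau(1+\sigma)}\|u_N\|_X.
$$
We have $\|u_N\|_X\lesssim\|u\|_X$. Since the kernel of $P_N$ has zero mean for $N\ge2$, we also have $\|u_N\|_X\lesssim N^{-s}\|u\|_{X^s}$.

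Let $\eta=(s-\sigma)/2$ and $\tau=(\sigma+\eta)/(1+\sigma)$. The exponent of $N$ above equals $-\eta$ for $Z_\tau$ and $s-1-\eta$ for $Z_{1-\tau}$, so summation over $N$ proves \eqref{3.2}. Inequality \eqref{3.3} follows from \eqref{1.6}, \eqref{3.1} and \eqref{3.2}.
\end{proof}

\begin{theorem}\label{T3.1}
Let $s_p<s\le1$. For every bounded set in $H^s$ there exists $T\in(0,1]$ such that for $u_0$ in this set problem \eqref{1.4}, \eqref{1.2} has a solution $u\in C([0,T];H^s)\cap X^s(\Pi_T)$, which depends continuously on $u_0$ in $C([0,T];H^s)$. If in addition $u_0\in H^1$, then $u\in C([0,T];H^1)\cap X^1(\Pi_T)$. In any strip $\Pi_T$ there is at most one solution in $C([0,T];H^s)\cap X^s(\Pi_T)$.
\end{theorem}

\begin{proof}
Choose $\rho$ such that $\|S(t)u_0\|_{X^s}\le\rho$ on the given set, and $T$ such that $c_1T^\theta(4\rho)^p\le1/2$. The ball $\|v\|_{X^s}\le2\rho$ is closed in the Banach space $X$. For $v$ in this ball let $\Psi v$ solve \eqref{2.1} with $f=F(v)$. Applying \eqref{3.3} to the pairs $(v,0)$ and $(v(\cdot,\cdot+h),v)$, we get
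$$
\|\Psi v\|_X\le\|u_0\|_{L_2}+\tfrac12\|v\|_X,\qquad
\|\Delta_h\Psi v\|_X\le\|\Delta_hu_0\|_{L_2}+\tfrac12\|\Delta_hv\|_X.
$$
Hence $\Psi$ maps the ball into itself, and by \eqref{3.3} it is a contraction in the norm of $X$. The fixed points $u,\widetilde u$ corresponding to $u_0,\widetilde u_0$ satisfy
\begin{equation}\label{3.4}
\|u-\widetilde u\|_X\le2\|u_0-\widetilde u_0\|_{L_2},\qquad \|\Delta_hu\|_X\le2\|\Delta_hu_0\|_{L_2}.
\end{equation}
Uniqueness follows from \eqref{3.3}, applied on consecutive short time intervals.

Let $s<1$, so that $\|\varphi\|_{H^s}^2\sim\|\varphi\|_{L_2}^2+\int\|\Delta_h\varphi\|_{L_2}^2|h|^{-1-2s}\,dh$. By the second inequality in \eqref{3.4}, for $\varphi=u(t)$ the integral over $|h|<h_0$ tends to zero with $h_0$, uniformly in $t$ and in $u_0$ from a compact subset of $H^s$. The rest is controlled by the $L_2$ norm. So continuity in $t$ and in $u_0$ passes from $L_2$ to $H^s$.

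Let $u_0\in H^1$. Then $u\in X^1$ by \eqref{3.4}. As $Y$ is reflexive, $F(u)_x\in Y$. Therefore $u_x\in X$ and $u\in C([0,T];H^1)$.

It remains to prove continuous dependence for $s=1$. Since $u_x=0$ a.e. on the set $\{u=0\}$, we have $F(u)_x=A(u)u_{xx}+\mathcal K(u,u_x)$, where $\mathcal K(0,h)=0$ and $\mathcal K(u,h)=(A'(u)h)h+B'(u)h$ for $u\ne0$. Note that
$$
|\mathcal K(u,h)-\mathcal K(u,g)|\lesssim|u|^{p-1}(|u|+|h|+|g|)|h-g|.
$$
Let $u_0^j\to u_0$ in $H^1$. The solutions $u^j$ are bounded in $X^1$ and converge to $u$ in $X$, hence in $X^{s'}$ for $s'<1$ and in $Z_0$. It suffices to consider a subsequence that converges a.e. and has a majorant in $Z_0$. Write
\begin{multline*}
F(u^j)_x-F(u)_x=\bigl\{A(u^j)(u^j-u)_{xx}+\mathcal K(u^j,u^j_x)-\mathcal K(u^j,u_x)\bigr\}\\
+\bigl\{(A(u^j)-A(u))u_{xx}+\mathcal K(u^j,u_x)-\mathcal K(u,u_x)\bigr\}.
\end{multline*}
By \eqref{3.1} and \eqref{3.2} the norm in $Y$ of the first group is at most $c\rho^p\|u^j_x-u_x\|_X$, and the second group has a majorant in $Y$. The second group tends to zero a.e., hence in $Y$. If $T$ is also chosen so that $cT^\theta\rho^p\le1/2$, it follows that $u^j_x\to u_x$ in $X$.
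\end{proof}

\section{A priori estimate}\label{S4}

Fix $s\in(0,1)$ and put $\delta=\min\bigl(s/2,(4-p)/8\bigr)$. Take $k$ as in \eqref{1.8}, and $R$, $\epsilon$ from Lemma~\ref{L2.3}. The three lemmas of this section concern a fixed function $u\in H^1$ with mass $M=\|u\|_{L_2}^2$. Constants may depend on $F$, $s$, the fixed multipliers involved and an upper bound for $M$, but not otherwise on $u$.

Put $d_1=M^2$ and
\begin{gather*}
b_N=\langle u_N\rangle_N,\qquad U=\sum_Lb_L,\qquad a_N=\sum_L\min\Bigl(1,\frac LN\Bigr)b_L,\\
e_N=\sum_L\min\Bigl(\Bigl(\frac LN\Bigr)^\delta,\frac LN\Bigr)d_L^{1/2},\qquad
\mathcal R_N=\|U^{p-1}a_N\|_{L_2}\,e_N+\int U^{p+2}a_N^2\,dx,\\
E=M+\sum_{N\ge2}N^{2s}\|u_N\|_{L_2}^2,\qquad \mathcal D=\sum_NN^{2s}d_N.
\end{gather*}
Then $E\sim\|u\|_{H^s}^2$, $b_N\le a_N\le U\le Na_N$ and $|u|\lesssim U$. All nonlinear terms will be bounded by the quantities $\mathcal R_N$.

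Let $f=m(D/N)u$, where $m\in C_0^\infty(\mathbb R)$, $\supp m\subset[-\kappa,\kappa]$, $\kappa\ge1$. By Lemma~\ref{LA.1}, $\langle m(D/N)u_L\rangle_N\lesssim b_L$. There is an additional factor $L/N$ if $m(0)=0$, because then $m(\xi)/\xi$ is smooth. Thus
\begin{equation}\label{4.1}
\langle f\rangle_N\lesssim\min(U,N^{1/2}),\qquad [f]\lesssim Na_N,\qquad \langle f\rangle_N\lesssim a_N\ \text{ if } m(0)=0.
\end{equation}
If $L\ge\kappa RN$, then $f=m(D/N)w_L$, and Lemma~\ref{LA.1} gives $\langle f\rangle_N\lesssim(L/N)^\delta\langle w_L\rangle_L$. Hence
\begin{equation}\label{4.2}
L\|\langle f\rangle_Nb_L\|_{L_2}\lesssim(L/N)^\delta d_L^{1/2}\qquad\text{for } L\ge\kappa RN.
\end{equation}

The first lemma is where the assumption $p<4$ enters.

\begin{lemma}\label{L4.1}
For every $\eta>0$
$$
\int|u|^{p+4}\,dx+\sum_NN^{2s}\mathcal R_N\le\eta\mathcal D+c(\eta)E.
$$
\end{lemma}

\begin{proof}
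Let $W=\sum_NN^{2s}\int U^{p+2}b_N^2\,dx$. Since $\delta<s<1$, Young's inequality for sequences gives
$$
\sum_NN^{2s}a_N^2\lesssim\sum_NN^{2s}b_N^2\quad\text{pointwise},\qquad \sum_NN^{2s}e_N^2\lesssim\mathcal D.
$$
As $U=a_1$ and $U^{2p-2}\le1+U^{p+2}$, the left-hand side in the lemma is $\lesssim(E+W)^{1/2}\mathcal D^{1/2}+W$. So it suffices to prove that $W\le\eta\mathcal D+c(\eta)E$ for every $\eta>0$.

Take a large $N_0$. Call $L$ close to $N$ if $N/R\le L\le RN$, and far from $N$ otherwise. Since $b_L\lesssim L^{1/2}$, H\"older's inequality gives
$$
U^{p+2}\lesssim N_0^{(p+2)/2}+\sum_{L>N_0\text{ close}}b_L^{p+2}+\sum_{L>N_0\text{ far}}L^\delta b_L^{p+2}.
$$
The first term contributes at most $c(N_0)E$ to $W$.

For the second term let $\varrho=\langle v_L\rangle_L^2$. Then $b_L^2\lesssim\varrho$ and $\sup\varrho^{3/2}\le\frac32\int\varrho^{1/2}|\varrho'|\,dx$, whence $\|b_L\|_{L_\infty}^6\lesssim d_L$. As $p+2<6$, for every $\eta_1>0$
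$$
\int b_L^{p+2}b_N^2\,dx\le\|b_L\|_{L_\infty}^{p+2}\|u_N\|_{L_2}^2\le\eta_1d_L+c(\eta_1)\|u_N\|_{L_2}^2.
$$
So the close frequencies contribute at most $c\eta_1\mathcal D+c(\eta_1)E$.

If $L$ is far from $N$ and $K=\max(L,N)$, then by \eqref{4.2}
$$
\int b_L^{p+2}b_N^2\,dx\lesssim K^{p/2}\|b_Lb_N\|_{L_2}^2\lesssim K^{p/2-2+2\delta}d_K\le K^{-2\delta}d_K.
$$
The sum of $N^{2s}L^\delta$ over the pairs with $\max(L,N)=K$ is $\lesssim K^{2s+\delta}$. Hence the far frequencies contribute at most $cN_0^{-\delta}\mathcal D$. Now choose $N_0$ large and $\eta_1$ small.
\end{proof}

We call a function \emph{annular} if it is real, even and belongs to $C_0^\infty(\mathbb R\setminus\{0\})$.

\begin{lemma}\label{L4.2}
Let $\mu,\nu$ be annular, $v=\nu(D/N)u$, $z=\mu(D/N)v$. Then
$$
N\|\Gamma_N(v,z)^{1/2}\|_{L_2}\lesssim e_N.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{LA.3} we have to estimate $N\|v\otimes z-z\otimes v\|_N$. Here
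$$
v\otimes z-z\otimes v=\sum_{L,L'}\mathcal M(u_L\otimes u_{L'}),\qquad \mathcal M=m(D_y/N,D_{y'}/N),
$$
with $m(\xi,\xi')=\nu(\xi)\nu(\xi')(\mu(\xi')-\mu(\xi))$. The sum has boundedly many non-zero terms, all with $L\sim L'\sim N$. By symmetry assume that $L'\le L$.

If $L'=1$, then $N\sim1$ and the norm of the term is $\lesssim M=d_1^{1/2}$.

If $2\le L'\le L/(2R)$, then $u_{L'}=P_{L'}w_L$ and the norm is $\lesssim\|u_L\otimes w_L\|_L\le L^{-1}d_L^{1/2}$.

In the remaining case $u_L=P_Lv_L$ and $u_{L'}=P_{L'}v_L$. Since $\mu$ is a smooth function of $\xi^2$, we have $m=(\xi^2-\xi'^2)m_1$ with $m_1\in C_0^\infty(\mathbb R^2)$. Also
$$
(D_y^2-D_{y'}^2)(v_L\otimes v_L)=v_L\otimes v_L''-v_L''\otimes v_L.
$$
By Lemma~\ref{LA.3} the norm of the term is $\lesssim N^{-2}\|\Gamma_L(v_L,v_L'')^{1/2}\|_{L_2}\lesssim N^{-1}d_L^{1/2}$.
\end{proof}

The next lemma contains the cancellation described in the introduction.

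\begin{lemma}\label{L4.3}
Let $\mu$ be annular and $z=\mu(D/N)u$. Then
$$
\Bigl|\int F(u)\cdot\varphi\,dx\Bigr|\lesssim\mathcal R_N
$$
in each of the following cases:

{\rm(i)} $\varphi=\psi z$, where the scalar function $\psi$ satisfies $|\psi|\lesssim1$, $|\psi'|\lesssim U^2$;

{\rm(ii)} $|\varphi|\lesssim\min\bigl(\langle z\rangle_N,N^{-1}U^2a_N\bigr)$.
\end{lemma}

\begin{proof}
We omit the index $N$ of the averages. Let $\supp\mu\subset\{1/\kappa\le|\xi|\le\kappa\}$ with dyadic $\kappa$, and let $H=4\kappa R$. Decompose
\begin{equation}\label{4.3}
u=u^-+v+u^+,\qquad u^-=P_{\le N/H}u,\qquad u^+=\sum_{L>HN}u_L.
\end{equation}
Then $v=\nu(D/N)u$ with an annular $\nu$, and $z=\mu(D/N)v$.

First we replace $F(u)$ by $F(v)$. Let $\Sigma=\sum_{L>HN}Lb_L$. By \eqref{4.1} and Lemma~\ref{LA.1}(ii)
\begin{gather*}
|u|\lesssim\langle u^-\rangle+a_N,\qquad [v]\lesssim Na_N,\\
[u^-]\lesssim N\min(a_N,\langle u^-\rangle),\qquad [u^+]+N|u^+|\lesssim\Sigma.
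\end{gather*}
Therefore \eqref{1.6} gives
$$
|F(u)-F(v)|\lesssim U^{p-1}\bigl(Na_N\langle u^-\rangle+(\langle u^-\rangle+a_N)\Sigma\bigr).
$$
In both cases $|\varphi|\lesssim\langle z\rangle\lesssim a_N$, and so
$$
|F(u)-F(v)|\,|\varphi|\lesssim U^{p-1}a_N\bigl(N\langle u^-\rangle\langle z\rangle+(\langle u^-\rangle+\langle z\rangle)\Sigma\bigr).
$$
The integral of the right-hand side is $\lesssim\mathcal R_N$, because
\begin{equation}\label{4.4}
N\|\langle u^-\rangle\langle z\rangle\|_{L_2}+\sum_{L>HN}L\bigl\|(\langle u^-\rangle+\langle z\rangle)b_L\bigr\|_{L_2}\lesssim e_N.
\end{equation}
Indeed, the sum in \eqref{4.4} is estimated by \eqref{4.2}. In the first term $\langle z\rangle\lesssim\sum b_L$, where $N/(2\kappa)\le L\le2\kappa N$. For such $L\ge2$ we have $u^-=P_{\le N/H}w_L$, so that $N\|\langle u^-\rangle b_L\|_{L_2}\lesssim d_L^{1/2}$. The value $L=1$ occurs only if $N\le2\kappa$, and then the same bound is trivial.

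It remains to estimate $\int F(v)\cdot\varphi\,dx$. In case (ii) the bound $|F(v)|\lesssim NU^pa_N$ suffices.

In case (i) assume that $v\ne0$, and put $\omega=(v,z)_N/\langle v\rangle^2$, $\Gamma=\Gamma_N(v,z)$. By \eqref{1.5}
\begin{equation}\label{4.5}
F(v)\cdot z=\bigl(\omega G(v)\bigr)_x-\omega'G(v)+F(v)\cdot(z-\omega v).
\end{equation}
We have $\langle z\rangle\lesssim\langle v\rangle\lesssim a_N$, $|G(v)|\lesssim\langle v\rangle^{p+2}$ and $|F(v)|\lesssim N\langle v\rangle^{p+1}$. Hence Lemma~\ref{LA.2} yields
\begin{gather*}
|\omega G(v)|\lesssim U^pa_N^2,\\
|\omega'G(v)|+|F(v)|\,|z-\omega v|\lesssim N\langle v\rangle^p\Gamma^{1/2}\lesssim U^{p-1}a_N\,N\Gamma^{1/2}.
\end{gather*}
Multiply \eqref{4.5} by $\psi$ and integrate. After integration by parts the first term is $\lesssim\int U^{p+2}a_N^2\,dx$. The other two are $\lesssim\|U^{p-1}a_N\|_{L_2}e_N$ by Lemma~\ref{L4.2}.
\end{proof}

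\begin{theorem}\label{T4.1}
Let $0<s<1$, and let $u\in C([0,T];H^1)\cap X^1(\Pi_T)$ solve problem \eqref{1.4}, \eqref{1.2}. Then the mass is conserved and for $t\in[0,T]$
\begin{equation}\label{4.6}
\|u(t)\|_{H^s}^2+\iint_{\Pi_t}|u|^{p+4}\,dxdt'\le ce^{ct}\|u_0\|_{H^s}^2,
\end{equation}
where $c$ depends only on $F$, $s$ and an upper bound for $\|u_0\|_{L_2}$.
\end{theorem}

\begin{proof}
Since $F(u)\in L_\infty(0,T;L_2)$, conservation of mass follows from \eqref{1.5} and \eqref{2.4} with $\psi=1$.

Next we check that $\mathcal D\in L_1(0,T)$, for which one may assume that $T\le1$. For $N\ge2$ we have $d_N\lesssim N^2\int\langle v_N\rangle_N^2(\langle v_N\rangle_N^2+\langle w_N\rangle_N^2)\,dx$, whence
$$
\int_0^Td_N\,dt\lesssim N^2\|v_N\|_{L_{\infty,2}}^2\|u\|_{L_{2,\infty}}^2\lesssim N^{-2}\|u\|_{X^1}^4
$$
by \eqref{2.3}. Since $s<1$, the claim follows. Only the finiteness of $\int_0^T\mathcal D\,dt$ is used below.

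For $N\ge2$ define the interaction potential
$$
J_N=I_N(u_N,w_N)+I_N(N^{-1}v_N',v_N).
$$
We shall prove that
\begin{equation}\label{4.7}
\frac d{dt}\bigl(\|u_N\|_{L_2}^2+J_N\bigr)+3c_0d_N\le c\sum_{L\ge N}\mathcal R_L.
\end{equation}
The derivative of $\|u_N\|_{L_2}^2$ equals $2\int F(u)\cdot P_N^2u\,dx$ and is covered by Lemma~\ref{L4.3}(i). By Lemmas~\ref{L2.2} and~\ref{L2.3} it remains to estimate four integrals of the form
$$
\int\psi f\cdot\mathcal MF(u)\,dx,\qquad f=\mathcal Mu,\quad \mathcal M=m(D/N).
$$
Here $(f,g)$ is one of the pairs $(u_N,w_N)$, $(N^{-1}v_N',v_N)$, taken in either order, and
$$
0\le\psi\le\|g\|_{L_2}^2\lesssim1,\qquad |\psi'|=k_N*k_N*|g|^2\lesssim\langle g\rangle_N^2\lesssim U^2.
$$
Such an integral equals
\begin{equation}\label{4.8}
\int\psi F(u)\cdot\mathcal M^*\mathcal Mu\,dx+\int F(u)\cdot\varphi\,dx,\qquad \varphi=\mathcal M^*(\psi f)-\psi\mathcal M^*f.
\end{equation}

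Consider the second term. By \eqref{A.1} and Lemma~\ref{LA.1}(ii)
$$
|\psi(x-h)-\psi(x)|\,|f(x-h)|\lesssim|h|(1+N|h|)^3\langle g\rangle_N^2(x)\langle f\rangle_N(x).
$$
Integration against the kernel of $\mathcal M^*$ gives $|\varphi|\lesssim N^{-1}\langle g\rangle_N^2\langle f\rangle_N$. One of the three averages in this product is $\lesssim\langle v_N\rangle_N\lesssim a_N$, and the other two are $\lesssim\min(U,N^{1/2})$. Thus Lemma~\ref{L4.3}(ii) applies with $z=v_N$.

Consider the first term in \eqref{4.8}. If $f$ is $u_N$, $v_N$ or $N^{-1}v_N'$, then $|m|^2$ is annular and Lemma~\ref{L4.3}(i) applies. If $f=w_N$, then
$$
\mathcal M^*\mathcal Mu=u-\sum_{L\ge N}\mu(D/L)u,\qquad \mu(\xi)=\chi^2(R\xi/2)-\chi^2(R\xi),
$$
with convergence in $L_2$. By Lemma~\ref{L4.3}(i) the series contributes at most $c\sum_{L\ge N}\mathcal R_L$. Since now $g=u_N$, the term $u$ contributes, by \eqref{1.5},
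$$
\Bigl|\int\psi'G(u)\,dx\Bigr|\lesssim\int U^{p+2}b_N^2\,dx\le\mathcal R_N.
$$
This proves \eqref{4.7}.

Let $J=\sum_{N\ge2}N^{2s}J_N$. As $0\le J_N\lesssim\|v_N\|_{L_2}^2$, we have $0\le J\lesssim E$. Multiply \eqref{4.7} by $N^{2s}$, integrate in time and sum over $N\ge2$. Since $s>0$, the double sum on the right is $\lesssim\sum_LL^{2s}\mathcal R_L$. Using Lemma~\ref{L4.1} with a small $\eta$ and the bound $d_1\lesssim E$, we obtain
$$
E(t)+J(t)+c_0\int_0^t\mathcal D\,dt'\le cE(0)+c\int_0^tE\,dt'.
$$
Gronwall's inequality bounds $E(t)+\int_0^t\mathcal D\,dt'$ by $ce^{ct}E(0)$. One more application of Lemma~\ref{L4.1} gives \eqref{4.6}.
\end{proof}

\section{Global existence}\label{S5}

\begin{lemma}\label{L5.1}
If $u_0\in H^1$, then for every $T>0$ problem \eqref{1.4}, \eqref{1.2} has a solution $u\in C([0,T];H^1)\cap X^1(\Pi_T)$.
\end{lemma}

\begin{proof}
Fix $s\in(s_p,1)$. Theorem~\ref{T3.1} extends a solution of this class by a time step that depends only on a bound for its $H^s$ norm. By Theorem~\ref{T4.1} this step is bounded below as long as $t\le T$.
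\end{proof}

\begin{theorem}\label{T5.1}
Let $u_0\in H^s$, $0<s<1$. Then there exists a weakly continuous map $u\colon[0,+\infty)\to H^s$ which satisfies \eqref{1.2}, \eqref{1.7} and solves \eqref{1.4} in the sense of distributions. Moreover, $u\in L_{p+4}(\Pi_T)$ and $u_x\in L_2((0,T)\times I)$ for all $T>0$ and all bounded intervals $I$.
\end{theorem}

\begin{proof}
Take $u_0^j\in H^1$ converging to $u_0$ in $H^s$, and let $u^j$ be the solutions from Lemma~\ref{L5.1}. By \eqref{4.6} they are bounded in $C([0,T];H^s)\cap L_{p+4}(\Pi_T)$. In \eqref{2.4} with $f=u^j$ and $\psi=\arctan x$ the last term equals $-2\int\psi'G(u^j)\,dx$. Since $|G(u)|\lesssim|u|^2+|u|^{p+4}$, the functions $u^j_x$ are bounded in $L_2(\Omega)$, where $\Omega=(0,T)\times I$.

As $2p<p+4$, the functions $F(u^j)$ are bounded in $L_m(\Omega)$ for some $m>1$. Thus $u^j_t$ are bounded in $L_m(0,T;H^{-3}(I))$. The embedding $H^s(I)\subset L_2(I)$ is compact, so by the Arzel\`a--Ascoli theorem a subsequence converges to a function $u$ in $C([0,T];L_2(I))$ for all $T$ and $I$. By interpolation it converges in $L_{2p}(\Omega)$. Hence $A(u^j)\to A(u)$ in $L_2(\Omega)$, $B(u^j)\to B(u)$ in $L_1(\Omega)$, and $u^j_x\to u_x$ weakly in $L_2(\Omega)$. The equation and the bounds pass to the limit.
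\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Uniqueness is contained in Theorem~\ref{T3.1}. For $s=1$ existence and conservation of mass follow from Lemma~\ref{L5.1} and Theorem~\ref{T4.1}.

For $s<1$ take $u^j$ as in the previous proof. These solutions are bounded in $C([0,T];H^s)$, so Theorem~\ref{T3.1} applies to all of them with a common time step. In finitely many steps it shows that the solution $u$ exists in $\Pi_T$ and that $u^j\to u$ in $C([0,T];H^s)$. Conservation of mass and inequality \eqref{1.7} pass to the limit.

For every $s\in(s_p,1]$ continuous dependence on $[0,T]$ follows by finitely many applications of Theorem~\ref{T3.1}. The assertion on \eqref{1.1} follows by the substitution \eqref{1.3}.
\end{proof}

\section{The Dysthe equation}\label{S6}

Up to scaling and reflection, the one-dimensional equation of Dysthe \cite{Dy} for the envelope of deep water waves is a particular case of
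\begin{multline}\label{6.1}
iu_t+au_{xx}+ibu_x+iu_{xxx}+\lambda|u|^2u\\+i\beta(|u|^2u)_x+i\gamma(|u|^2)_xu+\alpha u|D|(|u|^2)=0,
\end{multline}
where $\alpha\in\mathbb R$. For its two-dimensional version global solutions were obtained in \cite{MPS} for small data.

\begin{theorem}\label{T6.1}
For $1/4<s\le1$ the assertions of Theorem~\ref{T1.1} hold for problem \eqref{6.1}, \eqref{1.2}.
\end{theorem}

\begin{proof}
Here $p=2$, and after the substitution \eqref{1.3} the term $F_1(u)=i\alpha Vu$ with the real potential $V=|D||u|^2$ is added to $F$. We verify for $F_1$ the properties of $F$ that were used in the proof of Theorem~\ref{T1.1}.

We have $F_1(u)=\mathcal T(u,u,u)$, where $\mathcal T(f,g,h)=2i\alpha f\,\mathcal H(g\cdot h_x)$ and $\mathcal H$ is the Hilbert transform in $x$. It is bounded in the mixed spaces with both exponents in $(1,\infty)$, see \cite{BCP}. By H\"older's inequality
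$$
\|\mathcal T(f,g,h)\|_Y\lesssim\|f\|_{Z_{\tau_1}}\|g\|_{Z_{\tau_2}}\|h_x\|_{Z_{\tau_3}}
$$
for $(\tau_1,\tau_2,\tau_3)=(0,0,1)$, $(\tau,0,1-\tau)$ and $(0,\tau,1-\tau)$. By \eqref{3.2}, any one of the arguments can therefore be measured in $X$ and the other two in $X^{s'}$, for any $s'\in(1/4,1]$. This gives \eqref{3.3}. Together with the Leibniz rule it also gives the last step in the proof of Theorem~\ref{T3.1}.

Next, $F_1(u)\in L_2$ for $u\in H^1$, and $u\cdot F_1(u)=0$. It remains to prove Lemma~\ref{L4.3} for $F_1$. We may assume that the spectrum of $\varphi$ lies in $|\xi|\lesssim N$, since by the condition on $\widehat k$ this is so in all applications of that lemma.

Write $|u|^2=|P_{\le L}u|^2+(u+P_{\le L}u)\cdot(u-P_{\le L}u)$. The derivative of the first summand is $\lesssim LUa_L$, and the second summand is $\lesssim Ua_L$. Hence for fixed $c$
\begin{equation}\label{6.2}
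\|P_{\le cL}V\|_{L_m}\lesssim L\|Ua_L\|_{L_m}\le L\|Ua_N\|_{L_m},\qquad L\ge N,\quad m=2,3.
\end{equation}
Insert decomposition \eqref{4.3} into the factor $iu$ in $\int V\,(iu\cdot\varphi)\,dx$. We can replace $V$ by $P_{\le cN}V$ in the terms with $u^-$ and $v$, and by $P_{\le cL}V$ in the term with $u_L$, $L>HN$. By \eqref{4.4} and \eqref{6.2} the terms with $u^-$ and $u_L$ contribute at most $c\|Ua_N\|_{L_2}e_N$.

Consider the term with $v$. In case (i) Lemma~\ref{LA.2} gives $|iv\cdot z|=|iv\cdot(z-\omega v)|\lesssim\Gamma_N(v,z)^{1/2}$, and Lemma~\ref{L4.2} leads to the same bound. In case (ii) we have $|v||\varphi|\lesssim N^{-1}U^2a_N^2$, and \eqref{6.2} with $m=3$ gives the bound $c\int U^3a_N^3\,dx\le c\int U^4a_N^2\,dx$.
\end{proof}

\appendix
\section{}\label{A}

By \eqref{1.8} we have $k_N(x+h)\le c(1+\epsilon N|h|)^2k_N(x)$, and therefore
\begin{equation}\label{A.1}
\langle f\rangle_N(x+h)\le c(1+\epsilon N|h|)\langle f\rangle_N(x).
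\end{equation}
For $L\le N$ it also follows from \eqref{1.8} that
\begin{equation}\label{A.2}
k_L\le c(N/L)^\delta k_N,\qquad k_N\le c(N/L)k_L,\qquad k_N*k_L\le ck_L.
\end{equation}
For the last inequality, bound the convolution by $\sup k_L$ if $\epsilon L|x|\le1$, and by $2\sup_{|y|\ge|x|/2}(k_L+k_N)(y)$ otherwise. These constants depend only on $k$. In particular, $\langle f\rangle_L\sim\langle f\rangle_N$ if $L\sim N$.

\begin{lemma}\label{LA.1}
Let $f\in H^1$.

{\rm(i)} If $\Lambda\ge\epsilon N$ and $m\in C_0^\infty(\mathbb R)$, then $\langle m(D/\Lambda)f\rangle_N\le c(m)\langle f\rangle_N$. Further, $\langle f'\rangle_N\le C_0\Lambda\langle f\rangle_N$ if the spectrum of $f$ lies in $|\xi|\le\Lambda$, and $\Lambda\langle f\rangle_N\le C_0\langle f'\rangle_N$ if it lies in $|\xi|\ge\Lambda$. These constants do not depend on $\epsilon$.

{\rm(ii)} If the spectrum of $f$ lies in $|\xi|\le\kappa N$, then $|f|+N^{-1}|f'|\le c(\kappa,\epsilon)\langle f\rangle_N$.

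{\rm(iii)} If $L\le N$, then $\langle f\rangle_L\le c(N/L)^\delta\langle f\rangle_N$. If in addition the spectrum of $f$ lies in $|\xi|\le\kappa L$, then $\langle f\rangle_N\le c(\kappa,\epsilon)\langle f\rangle_L$.
\end{lemma}

\begin{proof}
The first bound in (i) follows from Minkowski's inequality and \eqref{A.1}. The second is its particular case $m=i\xi\chi(\xi)$. For the third take $m=(\chi(\xi)-\chi(2\xi))/(i\xi)$ and write
$$
f=\sum_{j\ge0}(2^j\Lambda)^{-1}m\bigl(D/(2^j\Lambda)\bigr)f'.
$$
In (ii) the kernels of $P_{\le\kappa N}$ and $N^{-1}\partial_xP_{\le\kappa N}$ are bounded by $c(\kappa,\epsilon)k_N$, and $k_N*|f|\le\langle f\rangle_N$. The first bound in (iii) follows from \eqref{A.2}. For the second, (ii) and \eqref{A.2} give $k_N*|f|^2\lesssim k_N*k_L*|f|^2\lesssim k_L*|f|^2$.
\end{proof}

\begin{lemma}\label{LA.2}
Let $v,z\in L_2$ have spectra in $|\xi|\le\kappa N$, let $v\ne0$, and put $\omega=(v,z)_N/\langle v\rangle_N^2$, $\Gamma=\Gamma_N(v,z)$. Then
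$$
|\omega|\le\frac{\langle z\rangle_N}{\langle v\rangle_N},\qquad
|\omega'|\le C_0\epsilon N\frac{\Gamma^{1/2}}{\langle v\rangle_N^2},\qquad
|z-\omega v|\le c(\kappa,\epsilon)\frac{\Gamma^{1/2}}{\langle v\rangle_N}.
$$
\end{lemma}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality. Fix $x_0$ and let $h=z-\omega(x_0)v$. At the point $x_0$
$$
\langle h\rangle_N^2=\frac{\Gamma}{\langle v\rangle_N^2},\qquad \omega'=\frac{k_N'*(h\cdot v)}{\langle v\rangle_N^2}.
$$
Since $|k_N'|\le C_0\epsilon Nk_N$, the second bound follows. The third is Lemma~\ref{LA.1}(ii) applied to $h$ at $x_0$.
\end{proof}

Let $f\otimes g$ be the matrix function $(f_j(y)g_l(y'))_{j,l}$. For a matrix function $Z(y,y')$ put, with the Euclidean norm of matrices,
$$
\|Z\|_N^2=\iint(k_N*k_N)(y-y')|Z(y,y')|^2\,dydy'.
$$

\begin{lemma}\label{LA.3}
We have
$$
\|f\otimes g\|_N=\|\langle f\rangle_N\langle g\rangle_N\|_{L_2},\qquad
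\|f\otimes g-g\otimes f\|_N^2=2\int\Gamma_N(f,g)\,dx.
$$
The norms $\|\cdot\|_L$ and $\|\cdot\|_N$ are equivalent if $L\sim N$. For $m\in C_0^\infty(\mathbb R^2)$ the operator $m(D_y/N,D_{y'}/N)$ is bounded in the norm $\|\cdot\|_N$ uniformly in $N$.
\end{lemma}

\begin{proof}
To obtain the identities, write $(k_N*k_N)(y-y')=\int k_N(x-y)k_N(x-y')\,dx$ and expand the squares. Equivalence of the norms follows from \eqref{A.2}. The translation by $(h,h')$ has norm at most $c(1+N|h-h'|)$, so the last assertion follows from Minkowski's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} A.~Belloni and F.~Giuliani, {\it Global well-posedness and uniform long-time control for a class of periodic NLS-Dysthe equations}, arXiv:2610.14786.

\bibitem{BCP} A.~Benedek, A.P.~Calder\'on, and R.~Panzone, {\it Convolution operators on Banach space valued functions}, Proc. Nat. Acad. Sci. USA {\bf 48} (1962), 356--365.

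\bibitem{Car} X.~Carvajal, {\it Sharp global well-posedness for a higher order Schr\"odinger equation}, J. Fourier Anal. Appl. {\bf 12} (2006), 53--70.

\bibitem{CGS} X.~Carvajal, P.~Gamboa, and R.~Santos, {\it Global well-posedness for the higher order non-linear Schr\"odinger equation on modulations spaces}, arXiv:2310.03497.

\bibitem{CCFSV} M.M.~Cavalcanti, W.~Corr\^ea, A.V.~Faminskii, M.A.~Sep\'ulveda, and R.~V\'ejar-Asem, {\it Well-posedness and asymptotic behavior of a generalized higher order nonlinear Schr\"odinger equation with localized dissipation}, Comput. Math. Appl. {\bf 96} (2021), 188--208.

\bibitem{CK} M.~Christ and A.~Kiselev, {\it Maximal functions associated to filtrations}, J. Funct. Anal. {\bf 179} (2001), 409--425.

\bibitem{CKSTT1} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao, {\it Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$}, J. Amer. Math. Soc. {\bf 16} (2003), 705--749.

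\bibitem{CKSTT2} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao, {\it Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\mathbb R^3$}, Comm. Pure Appl. Math. {\bf 57} (2004), 987--1014.

\bibitem{Do} B.~Dodson, {\it Global well-posedness and scattering for the defocusing, mass-critical generalized KdV equation}, Ann. PDE {\bf 3} (2017), Art.~5.

\bibitem{Dy} K.B.~Dysthe, {\it Note on a modification to the nonlinear Schr\"odinger equation for application to deep water waves}, Proc. Roy. Soc. London A {\bf 369} (1979), 105--114.

\bibitem{F1} A.V.~Faminskii, {\it The higher order nonlinear Schr\"odinger equation with quadratic nonlinearity on the real axis}, arXiv:2203.14830.

\bibitem{F2} A.V.~Faminskii, {\it Global weak solutions of an initial-boundary value problem on a half-line for the higher order nonlinear Schr\"odinger equation}, arXiv:2307.13335.

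\bibitem{FR} I.~Friedman, O.~Ria\~no, S.~Roudenko, D.~Son, and K.~Yang, {\it Well-posedness and dynamics of solutions to the generalized KdV with low power nonlinearity}, arXiv:2202.01130.

\bibitem{GTV} J.~Ginibre, Y.~Tsutsumi, and G.~Velo, {\it Existence and uniqueness of solutions for the generalized Korteweg de Vries equation}, Math. Z. {\bf 203} (1990), 9--36.

\bibitem{Gl} J.~Glimm, {\it Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math. {\bf 18} (1965), 697--715.

\bibitem{Gr} A.~Gr\"unrock, {\it A bilinear Airy-estimate with application to gKdV-3}, Differential Integral Equ. {\bf 18} (2005), 1333--1339.

\bibitem{HHK} M.~Hadac, S.~Herr, and H.~Koch, {\it Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 26} (2009), 917--941.

\bibitem{IT} M.~Ifrim and D.~Tataru, {\it Global solutions for 1D cubic defocusing dispersive equations: Part I}, Forum Math. Pi {\bf 11} (2023), e31.

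\bibitem{Ka} T.~Kato, {\it On the Cauchy problem for the (generalized) Korteweg--de~Vries equation}, Adv. Math. Suppl. Stud. {\bf 8} (1983), 93--128.

\bibitem{KPV1} C.E.~Kenig, G.~Ponce, and L.~Vega, {\it Well-posedness of the initial value problem for the Korteweg--de~Vries equation}, J. Amer. Math. Soc. {\bf 4} (1991), 323--347.

\bibitem{KPV2} C.E.~Kenig, G.~Ponce, and L.~Vega, {\it Well-posedness and scattering results for the generalized Korteweg--de~Vries equation via the contraction principle}, Comm. Pure Appl. Math. {\bf 46} (1993), 527--620.

\bibitem{KPV3} C.E.~Kenig, G.~Ponce, and L.~Vega, {\it On the ill-posedness of some canonical dispersive equations}, Duke Math. J. {\bf 106} (2001), 617--633.

\bibitem{KT} N.~Kishimoto and Y.~Tsutsumi, {\it Ill-posedness of the third order NLS equation with Raman scattering term}, arXiv:1706.09111.

\bibitem{KH} Y.~Kodama and A.~Hasegawa, {\it Nonlinear pulse propagation in a monomode dielectric guide}, IEEE J. Quantum Electron. {\bf 23} (1987), 510--524.

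\bibitem{Lau} C.~Laurey, {\it The Cauchy problem for a third order nonlinear Schr\"odinger equation}, Nonlinear Anal. {\bf 29} (1997), 121--158.

\bibitem{LMP} F.~Linares, H.~Miyazaki, and G.~Ponce, {\it On a class of solutions to the generalized KdV type equation}, arXiv:1802.07345.

\bibitem{MM} Y.~Martel and F.~Merle, {\it Blow up in finite time and dynamics of blow up solutions for the $L^2$-critical generalized KdV equation}, J. Amer. Math. Soc. {\bf 15} (2002), 617--664.

\bibitem{MPS} R.~Mosincat, D.~Pilod, and J.-C.~Saut, {\it Global well-posedness and scattering for the Dysthe equation in $L^2(\mathbb R^2)$}, J. Math. Pures Appl. {\bf 149} (2021), 73--97.

\bibitem{PV} F.~Planchon and L.~Vega, {\it Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009), 261--290.

\bibitem{St} G.~Staffilani, {\it On the generalized Korteweg--de~Vries-type equations}, Differential Integral Equ. {\bf 10} (1997), 777--796.

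\bibitem{Tao} T.~Tao, {\it Two remarks on the generalised Korteweg--de~Vries equation}, Discrete Contin. Dyn. Syst. {\bf 18} (2007), 1--14.

\end{thebibliography}
\end{document}
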